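\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcounter{contador}
\newtheorem{teo}[contador]{Theorem}
\newtheorem{propo}[contador]{Proposition}
\newtheorem{lem}[contador]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Global periodicity of Lyness recurrences\\ with periodic coefficients of any period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, for every $k$, the globally periodic recurrences
$x_{n+2}=(a_n+x_{n+1})/x_n$ with $k$-periodic complex coefficients. The case
$k=2$ is due to Cima, Gasull and Ma\~nosa. We show that there is only one
candidate for the period and that the periodicity conditions are monomial
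equations in the coefficients. When no coefficient vanishes, we describe all the
periodic cases by means of four explicit moves; if moreover $5\nmid k$, they all
have $5k$ as a period. As an application we list all the cases with $k\le5$. The
main tool is an exact account of the multiplicities of the singularities, which
also yields a presentation of the group generated by the Lyness maps with nonzero
parameter.
\end{abstract}

\noindent{\sl 2020 Mathematics Subject Classification:} \texttt{39A20, 39A23, 14E07, 20F55}

\noindent{\sl Keywords:} Periodic maps; Globally periodic recurrences; Lyness
recurrences; Birational maps; Verma relations.

\section{Introduction}

A birational map $F$ is \emph{periodic} if $F^p=\Id$ for some $p\ge1$, and it is
\emph{$p$-periodic} if $p$ is the least such integer. This paper deals with the
recurrence
\begin{equation}\label{eq}
x_{n+2}=\frac{a_n+x_{n+1}}{x_n},\qquad a_{n+k}=a_n\in\C,
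\end{equation}
and with its associated map
\[
F=G_{a_k}\circ\cdots\circ G_{a_1},\qquad G_a(x,y)=\Big(y,\frac{a+y}{x}\Big).
\]
The recurrence is \emph{globally periodic} when $F$ is periodic. If $k$ is the
least period of $\{a_n\}$ and $F$ is $p$-periodic, then the least common period of
the solutions is $pk$, because $a_n=x_{n+2}x_n-x_{n+1}$. A cyclic shift of the
coefficients replaces $F$ by a conjugate map.

Cima, Gasull and Ma\~nosa \cite{CGM1} obtained necessary conditions for
periodicity from the normal form at a fixed point. With them they solved the case
$k=2$ \cite[Thm.~7]{CGM1}: the only periodic cases are $a_1=a_2=0$,
$a_1=a_2=1$, and $\{a_1,a_2\}=\{(-1\pm\sqrt{-3})/2\}$. For larger $k$ some
examples are known. In \cite{CGM2} the same authors found a $20$-periodic family
with $k=4$, and a family with $k=5$ for which $F$ is linear. Cima and Zafar
\cite{CZ} proved that $F$ is rationally integrable for all values of the
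coefficients only when $k\in\{1,2,3,6\}$, and singularity confinement for
\eqref{eq} is studied in \cite{GRW}. The periodic autonomous linear fractional
recurrences of order two were determined by Bedford and Kim \cite{BK}. We know of
no classification of the periodic cases of \eqref{eq} for any $k\ge3$.

Our first result covers all $k$ and all complex coefficients. Set
\[
T_0(u,v)=(v,\,v-u),\qquad T_a(u,v)=(v,\,\min(0,v)-u)\quad\mbox{for } a\ne0,
\]
and let $\tau=T_{a_k}\circ\cdots\circ T_{a_1}:\R^2\to\R^2$ be the \emph{tropical
limit} of $F$. It depends only on which coefficients vanish. When $\tau$ has
finite order $r$, we will see that
\[
F^r(t,t^{\sqrt2})\sim(\lambda t,\mu t^{\sqrt2})\quad\mbox{as } t\to0^+,
\]
where $\lambda$ and $\mu$ are monomials in the nonzero coefficients. In
Section~\ref{s3} we describe a \emph{test} that only adds integers and compares
signed monomials in the $a_n$. A \emph{torsion coset} is a translate of a subtorus
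of $(\C^*)^n$ by a point of finite order.

\begin{teo}\label{t1}
Let $k\ge1$ and $a_1,\ldots,a_k\in\C$. Recurrence \eqref{eq} is globally periodic
if and only if:
\begin{enumerate}[(i)]
\item $\tau$ has finite order $r\le6$;
\item $\lambda$ and $\mu$ are roots of unity;
\item the test ends with all its stacks empty after $pk$ steps, where
$p=r\lcm(\ord\lambda,\ord\mu)$.
\end{enumerate}
In this case $F$ is $p$-periodic, and $p\le6$ unless $r=1$. Once the set of
vanishing coefficients is fixed, the globally periodic cases form a union of
torsion cosets, and this union is finite if $\tau\ne\Id$.
\end{teo}

The theorem applies to every birational map preserving
$\omega=dx\wedge dy/(xy)$. Indeed, Blanc \cite{Bl} proved that the group of these
maps is generated by $G_1$, $G_0^2$ and the diagonal linear maps. Now
$G_1^5=G_0^6=\Id$, and the coefficients
$(\alpha,\alpha\beta,\beta,1/\alpha,1/(\alpha\beta))$ give the map
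$(x/\alpha,y/(\alpha\beta))$, see \cite{CGM2}. So each map in the group is a
composition of maps $G_a$. In this class, the necessary conditions of
\cite[Thm.~1]{CGM1} can thus be replaced by necessary and sufficient ones, and no
fixed point is needed.

When no coefficient vanishes we can say how all the periodic cases are built. Put
\[
c_n=\frac{a_n}{a_{n-1}a_{n+1}},
\]
and consider the following \emph{moves} on words in the alphabet $\C^*$. Each one
replaces a block of consecutive letters by another, in either direction:
\[
\begin{array}{lrcl}
\mathrm{(M1)}&(1,1,1,1,1)&\longleftrightarrow&\mbox{empty word},\\
\mathrm{(M2)}&(a,1,1,1,1,b)&\longleftrightarrow&(ab),\\
\mathrm{(M3)}&(a,b)&\longleftrightarrow&(1,b,1,1,1,a,1),\\
\mathrm{(M4)}&(a,1,ab,1,1,b,1,1)&\longleftrightarrow&(1,1,b,1,1,ab,1,a).
\end{array}
\]

\begin{teo}\label{t2}
Assume that $a_1\cdots a_k\ne0$.
\begin{enumerate}[(i)]
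\item Let $5\nmid k$. Then \eqref{eq} is globally periodic if and only if
$(c_1,\ldots,c_k)$ can be turned into a word of ones by moves and cyclic
permutations. In this case $F$ is $5$-periodic, and it is birationally conjugate to
$G_1^k$.
\item Let $5\mid k$, and let $\varphi_i$ be the product of the $a_n$ with
$1\le n\le k$ and $n\equiv i\pmod 5$. Then \eqref{eq} is globally periodic if and
only if the five $\varphi_i$ are roots of unity and, with $m$ the least common
multiple of their orders, $(c_1,\ldots,c_{mk})$ can be turned into the empty word
by moves. In this case $F$ is $m$-periodic.
\end{enumerate}
\end{teo}

As an application we obtain explicit lists. The first two items are the theorem of
\cite{CGM1} quoted above, and the first family in (iv) is that of \cite{CGM2}.

\begin{teo}\label{t3}
Up to a cyclic shift, the globally periodic recurrences \eqref{eq} whose complex
coefficients have least period $k\le5$ are those with $(a_1,\ldots,a_k)$ equal to:
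\begin{enumerate}[(i)]
\item $(0)$, of period $6$, and $(1)$, of period $5$;
\item $(\zeta,\zeta^2)$ with $\zeta^2+\zeta+1=0$, of period $10$;
\item $(1,-1,-1)$, of period $15$;
\item $(s^2,s,s^{-1},s^{-2})$ with $s\in\C^*$, $s^3\ne1$, of period $20$, and
$(s,0,0,s^{-1})$ with $s\in\C^*$, of period $16$;
\item a nonconstant member of one of the families
\[
\begin{array}{ll}
\mathrm{(a)}&(\alpha,\ \zeta,\ \zeta^{d+1}/\alpha,\ \zeta^d/\alpha,\ \zeta^{-1}),\\
\mathrm{(b)}&(\zeta^d,\ \zeta^{d+1},\ \zeta,\ \zeta^{-1},\ \zeta^{d-1}),\\
\mathrm{(c)}&(\zeta^d,\ \zeta^{2d+1},\ \zeta^{d+1},\ \zeta,\ \zeta^{-1}),
\end{array}
\]
where $\alpha,\zeta$ are roots of unity and $d\in\Z$. The period is
$5\lcm(\ord a_1,\ldots,\ord a_5)$.
\end{enumerate}
\end{teo}

For $k\ge6$ we give no closed lists, and for vanishing coefficients we have the
criterion of Theorem~\ref{t1} but no description by moves.

Several ideas in the proofs come from earlier work. The tropical limit of maps
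preserving $\omega$ appears in Usnich's work \cite{U}. The bound $r\le6$, and the
regularization on a surface where $\omega$ has no zeros, follow from the results of
Wang \cite{W}. To bound $p$ itself we use a fixed point count like the one Mukai
\cite{Mu} used for K3 surfaces. Computing degrees from singularity patterns is
Halburd's method \cite{H}, see also \cite{GRCW}; our test is an exact version of
it, valid for arbitrary coefficients. Move (M4) is the Verma relation of Berenstein
and Kazhdan \cite{BeK}. Simplifying a relation where the degree is largest is a
classical technique. Blanc \cite{Bl} gave a presentation of the group generated by
$G_1$ and $\mathrm{SL}(2,\Z)$, in which there are no continuous parameters.
Finally, our use of Coxeter elements is modelled on McMullen's \cite{Mc}.

In Section~\ref{s2} we find the only possible period. Section~\ref{s3} introduces
the test and proves Theorem~\ref{t1}. Theorems~\ref{t2} and~\ref{t3} are proved in
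Sections~\ref{s4} and~\ref{s5}.

\section{Some consequences of the tropical limit}\label{s2}

Let $K=\C(x,y)$. For $w=(u,v)\in\R^2$, let $\nu_w$ be the valuation of $K$ given on
polynomials by $\nu_w(\sum c_{ij}x^iy^j)=\min\{iu+jv:c_{ij}\ne0\}$. If $u,v$ are
rationally independent, each $f\in K^*$ has a leading term $cx^iy^j$. The leading
terms of $G_a$ are $(y,a/x)$ if $a\ne0$ and $v>0$, and $(y,y/x)$ otherwise. Both are
invertible monomial maps, so $\nu_w(f\circ G_a)=\nu_{T_aw}(f)$. By continuity this
holds for every $w$, and therefore
\begin{equation}\label{trop}
\nu_w(f\circ F)=\nu_{\tau w}(f).
\end{equation}
In particular $T_1^5=T_0^6=\Id$. If $\tau^r=\Id$, the leading terms of $F^r$ for
$w=(1,\sqrt2)$ are $(\lambda x,\mu y)$, with $\lambda,\mu$ as in the introduction.

\begin{propo}\label{period}
If $F$ is $p$-periodic, then $\tau$ has finite order $r$, the numbers
$\lambda,\mu$ are roots of unity, and $p=r\lcm(\ord\lambda,\ord\mu)$. If $r>1$ then
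$p\le6$.
\end{propo}

\begin{proof}
By \eqref{trop}, $\tau^p=\Id$, so $r\mid p$. Comparing leading terms gives
$\lambda^{p/r}=\mu^{p/r}=1$. Let $m=\lcm(\ord\lambda,\ord\mu)$ and $H=F^{rm}$.
Composition with $H$ preserves all leading terms. If $g=f\circ H-f\ne0$ for some
$f$, then the leading term of $\sum_{j=0}^{p-1}g\circ H^j$ is $p$ times that of
$g$. But this sum telescopes to $0$. Hence $H=\Id$ and $p=rm$.

Now let $r>1$. Let $Y$ be the minimal resolution of the closure of the set of
points $(q,F(q),\ldots,F^{p-1}(q))$ in $(\PP^2)^p$. Then $F$ is an automorphism of
$Y$, and the first projection $Y\to\PP^2$ is a composition of blow-ups. Perform
first, for as long as possible, those whose center lies on a pole of $\omega$. This
gives a factorization $Y\to Y'\to\PP^2$.

Blowing up a smooth point of the polar divisor creates neither a zero nor a pole of
$\omega$, and blowing up a node creates a simple pole. So
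$\operatorname{div}\omega=-D$ on $Y'$, where $D$ is a cycle of at least three
rational curves. Its components are valuations $\nu_w$, arranged in the cyclic
order of the rays $\R_{>0}w$. The morphism $Y\to Y'$ is an isomorphism near $D$, so
it contracts exactly the zeros of $\omega$. Since $F$ preserves $\omega$, it
induces an automorphism of $Y'$.

The map $\tau$ is positively homogeneous, preserves orientation and has finite
order. If it fixed a ray it would be the identity. By \eqref{trop}, $F$ therefore
rotates the cycle $D$ nontrivially, and it has no fixed point on $D$. At any fixed
point $q$ we thus have $\det DF(q)=1$. By the Montgomery--Bochner theorem, $DF(q)$
has order exactly $p$, see \cite[Prop.~10]{CGM1}. So its eigenvalues are
$\alpha_q^{\pm1}$, with $\alpha_q$ a primitive $p$-th root of unity, and $q$ is
isolated. As $Y'$ is rational, the holomorphic Lefschetz formula gives
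\[
1=\sum_q\frac1{\det(\Id-DF(q))}=\sum_q\frac1{(1-\alpha_q)(1-\alpha_q^{-1})}.
\]
Apply a Galois automorphism that sends one of the $\alpha_q$ to
$\xi=\exp(2\pi\sqrt{-1}/p)$. All the terms remain positive, so $|1-\xi|\ge1$. This
means that $p\le6$.
\end{proof}

\section{Periodicity conditions via multiplicities}\label{s3}

\subsection{Stacks of multiplicities}

Each pair of generators of $K$ defines a plane $\PP^2$, whose irreducible curves
are valuations of $K$. Let $\V$ be the family of the curves of finitely many such
planes, each curve being repeated as many times as its degree. Sums over $\nu$ are
taken over $\V$. Put
\[
\deg f=\sum_\nu\max(\nu(f),0)=\sum_\nu\max(-\nu(f),0).
\]
For nonconstant $g$ and $z\in\C$ we have $\deg(g-z)=\deg g$, since both functions
have the same poles.

A \emph{stack} is a sequence $(s_0,s_1,\ldots)$ of nonnegative integers, almost all
zero. Its \emph{top} is $s_0$, its \emph{size} is $\sum s_j$, and it is
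\emph{empty} if its size is $0$. To \emph{pop} is to remove the top, and to
\emph{push} is to insert a new top. For $f\in K^*$, nonconstant $g\in K$ and
$z\in\C^*$, define the stack $S(f,g;z)$ by
\[
s_j(f,g;z)=\sum_{\nu:\ \kappa=\nu(g-z)>0}\big[\nu(f)-j\kappa\big]_0^\kappa,
\qquad [t]_0^\kappa=\min(\max(t,0),\kappa).
\]
Clearly $S(f,g;z)=S(f,1/g;1/z)=S(f,cg;cz)$ for $c\in\C^*$.

\begin{lem}\label{stack}
\begin{enumerate}[(a)]
\item $s_0\ge s_1\ge\cdots$. A valuation contributes to $S(f,g;z)$ only if
$\nu(f)>0$ and $\nu(g-z)>0$, and then it adds $\nu(f)$ to the size.
\item The contribution of $\nu$ does not change if $f$ is multiplied by a unit at
$\nu$, or if $g$ is replaced by $g'$ with $\nu(g'-g)\ge\nu(f)>0$.
\item $S(f/(g-z),g;z)$ is $S(f,g;z)$ with its top removed, and
\[
s_0(f,g;z)+s_0((g-z)/f,g;z)=\deg g.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) and the first claim in (c) are immediate. If $\kappa\ge\nu(f)>0$, the
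contribution is $(\nu(f),0,0,\ldots)$ whatever $\kappa$ is. So the contribution
depends only on $\nu(f)$ and $\min(\nu(f),\nu(g-z))$, which gives (b). The last
formula follows from $[t]_0^\kappa+[\kappa-t]_0^\kappa=\kappa$.
\end{proof}

\subsection{The test}

The test keeps three vectors $b_1,b_2,b_3\in\Z^2$, and one stack $Z(w,z)$ for each
primitive $w=(w_1,w_2)\in\Z^2$ and each $z\in\C^*$. At the start the vectors are
$(1,0),(0,1),(-1,-1)$ and all the stacks are empty. With $a=a_n$, step $n$ consists
of two operations.

\begin{enumerate}
\item If $a\ne0$, compute
\[
d=\sum_{i=1}^3\max\big((b_i)_2,0\big)+\sum_{w,z}\max(w_2,0)\operatorname{size}Z(w,z).
\]
Pop the top $s$ of $Z((1,0),-1/a)$, and push $d-s$ onto $Z((-1,0),-a)$.
\item Replace each $b_i$ by $T_ab_i$. Move the stack at $(w,z)$ to
$(T_aw,za^{-w_2})$ if $a\ne0$ and $w_2>0$, and to $(T_aw,z)$ otherwise.
\end{enumerate}

After $n$ steps at most $n$ stacks are nonempty. For instance, if $a_n\equiv1$ the
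first values of $d$ are $1,1,2,1,1$, and all the stacks are empty after five steps.

\begin{lem}\label{test}
All the stacks are empty after $Nk$ steps if and only if both components of $F^N$
are monomials.
\end{lem}

\begin{proof}
Let $\V$ consist of the curves of the plane with coordinates $(x_1,x_2)=(x,y)$. At
time $n$, that is, before step $n$, attach to $w$ the monomials
\[
V=x_n^{w_2}x_{n+1}^{-w_1},\qquad U=x_n^ix_{n+1}^j\quad\mbox{with } iw_1+jw_2=1.
\]
Say that $\nu$ has \emph{direction} $w$ if $(\nu(x_n),\nu(x_{n+1}))=ew$ with $e>0$.
Then $e=\nu(U)$ and $V$ is a unit at $\nu$. The valuations contributing to
$S(U,V;z)$ are those of direction $w$ at which $V$ has residue $z$. In particular
the choice of $(i,j)$ does not matter. We claim that $Z(w,z)=S(U,V;z)$ at every
time. This is true at time $1$.

Let $U',V'$ be the monomials attached to $T_aw$ at time $n+1$. If $a=0$, then
$V'=V$ and we may take $U'=U$. Suppose that $a\ne0$ and $w_2\ne0$. The valuations
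of direction $w$ are then exactly those of direction $T_aw$ at time $n+1$, with the
same $e$. At them, $a+x_{n+1}$ equals $a(1+\epsilon)$ if $w_2>0$ and
$x_{n+1}(1+\epsilon)$ if $w_2<0$, with $\nu(\epsilon)\ge e$. Hence
\[
V'=a^{-\max(w_2,0)}\,V(1+\epsilon'),\qquad \nu(\epsilon')\ge e,
\]
and by Lemma~\ref{stack}(b) the stacks move as in the second operation. Finally,
suppose that $a\ne0$ and $w=(\pm1,0)$. Then $V'=V=x_{n+1}^{\mp1}$, and we may take
$U=x_n^{\pm1}$ and $U'=U(a+x_{n+1})^{\mp1}$. By Lemma~\ref{stack}(b),(c), the stacks
change as in the first operation, provided that $d=\deg x_{n+1}$.

The same formulas show that the property ``$\nu$ has a direction, and the residue
of the corresponding $V$ is not constant'' does not depend on $n$. At time $1$ it
holds exactly for the lines $x=0$, $y=0$ and the line at infinity. The vectors
$(\nu(x_n),\nu(x_{n+1}))$ of these lines are the $b_i$. Any other valuation with a
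direction contributes to exactly one stack, and adds $e$ to its size. So
$d=\deg x_{n+1}$, and the claim follows by induction.

It also follows that the stacks are empty at time $n$ if and only if the zeros and
poles of $x_n$ and $x_{n+1}$ lie on the three lines. This happens if and only if
both functions are monomials.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

By Proposition~\ref{period}, conditions (i) and (ii) are necessary, the period can
only be the stated $p$, and $p\le6$ if $r>1$. Under (i) and (ii) the leading terms
of $F^p$ are $(x,y)$. So by Lemma~\ref{test}, $F^p=\Id$ if and only if (iii) holds.

Now fix the set of vanishing coefficients and an integer $N$ with $\tau^N=\Id$. Let
$E$ be the set of values of the other coefficients for which $F^N=\Id$. It is
Zariski closed in the torus: clearing denominators in \eqref{eq}, without
cancelling, writes each $x_n$ as a quotient of polynomials in $x,y$ and the
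coefficients, and neither of them vanishes identically for any value of the
coefficients.

The positions $z$ used in the first $Nk$ steps are signed monomials in the
coefficients, and the leading coefficients of $F^N$ are monomials. So membership in
$E$ depends only on which of finitely many equations $\pm\prod a_n^{e_n}=1$ hold.
Thus $E$ is a finite union of sets, each defined by some of these equations and the
negations of the others. The closure of such a set is a union of components of the
variety defined by its equations, and these components are torsion cosets. Hence
$E$ is a finite union of torsion cosets. If $\tau\ne\Id$, the value $N=60$ covers
all the periodic cases. \qed

\section{Proof of Theorem~\ref{t2}}\label{s4}

In this section no coefficient vanishes. The variables $y_n=x_{n+1}/a_n$ satisfy
$y_{n-1}y_{n+1}=c_n(1+y_n)$. So $F$ is linearly conjugate to
\[
L=L_{c_k}\circ\cdots\circ L_{c_1},\qquad L_c(x,y)=\Big(y,\frac{c(1+y)}x\Big).
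\]

\subsection{Pentagons}

Let $\sigma=L_1=G_1$. A \emph{pentagon} is a tuple $X=(X_i)_{i\in\Z/5}$ of elements
of $K$ such that $X_{i-1}X_{i+1}=1+X_i$ and $\C(X_0,X_1)=K$. Since $\sigma^5=\Id$,
we can identify pentagons with birational maps, by sending $X$ to $(X_0,X_1)$. The
identity map is
\[
I=\Big(x,\ y,\ \frac{1+y}x,\ \frac{1+x+y}{xy},\ \frac{1+x}y\Big),
\]
and $(\sigma X)_i=X_{i+1}$. Put $e_0^c(x,y)=(x,cy)$ and
$e_i^c=\sigma^{-i}e_0^c\sigma^i$ for $i\in\Z/5$. Composing on the left with $e_i^c$
fixes $X_i$ and acts on the other entries by
\begin{equation}\label{action}
X_{i\pm1}\mapsto c^{\pm1}X_{i\pm1},\qquad
X_{i\pm2}\mapsto X_{i\pm2}\,\frac{1+c^{\pm1}X_{i\pm1}}{1+X_{i\pm1}}.
\end{equation}
Since $L_c=\sigma e_1^c$, we have
\begin{equation}\label{word}
L_{c_N}\cdots L_{c_1}=\sigma^N e_N^{c_N}\cdots e_1^{c_1}.
\end{equation}
Let $\Gamma_0$ be the group generated by the $e_i^c$. It is normalized by $\sigma$,
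and its generators satisfy
\[
\begin{array}{lll}
\mathrm{(R1)}&e_i^ae_i^b=e_i^{ab},\quad e_i^1=\Id,\\[2pt]
\mathrm{(R2)}&e_i^ae_j^b=e_j^be_i^a&\mbox{for } j=i\pm1,\\[2pt]
\mathrm{(R3)}&e_i^be_j^{ab}e_i^a=e_j^ae_i^{ab}e_j^b&\mbox{for } j=i\pm2.
\end{array}
\]
Indeed, $e_0^a$ and $e_1^b$ are diagonal, and for $(i,j)=(0,2)$ both sides of (R3)
equal $\big(x(1+y/b)/(1+ay),\,y\big)$.

Let $\V_0$ be the family of the curves of the five planes with coordinates
$(I_i,I_{i+1})$, and let $\nu_i$ be the line $I_i=0$ of the $i$-th plane. By
\eqref{action} and induction,
\begin{equation}\label{nu}
\nu_i(X_i)=1,\mbox{ and $X_{i\pm1}$ are units with nonconstant residue at }\nu_i,
\end{equation}
for every $X\in\Gamma_0$. Since $\nu_0(I_j)\le0$ for $j\ne0$, it follows that
$\sigma^N\in\Gamma_0$ only if $5\mid N$.

Fix any family $\V$ as in Section~\ref{s3}. For a pentagon $X$ and $z\in\C^*$,
define
\begin{equation}\label{M}
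M_i(z)=S(X_i,X_{i+1};-1/z)=S(X_i,X_{i-1};-z).
\end{equation}
The two stacks agree by Lemma~\ref{stack}(b), because
$X_{i-1}-1/X_{i+1}=X_i/X_{i+1}$. Let $h_i$ be the top of $M_i(1)$, and call
$\delta=\sum_ih_i$ the \emph{height} of $X$. Lemma~\ref{stack}(c) gives
\begin{equation}\label{hh}
h_{i-1}+h_{i+1}=\deg X_i.
\end{equation}
Let $N_i(1)$ be $M_i(1)$ with its top removed, and let $N_i(z)=M_i(z)$ for $z\ne1$.

A \emph{path} is a finite sequence of pentagons, each obtained from the previous one
by a step $e_i^c$ with $c\ne1$. Along a path we keep five \emph{markers}
$t_i\in\C^*$, initially equal to $1$. The step $e_i^c$ multiplies $t_i$ by $c$,
divides $t_{i\pm2}$ by $c$, and leaves $t_{i\pm1}$ unchanged. We regard $N_i(z)$ as
lying \emph{in row $i$, at position $t_iz$}. By Lemma~\ref{stack}(a),
\begin{equation}\label{mono}
h_i\ \ge\ \mbox{the top of the stack of row $i$ at position } t_i.
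\end{equation}

\begin{lem}\label{rules}
The step $e_i^c$ pushes $h_i$ onto the stack of row $i$ at position $t_i$, and pops
the new value of $h_i$ from the stack of row $i$ at position $ct_i$. All other
stacks keep their contents and their positions. If $\gamma$ is the number pushed
minus the number popped, then $h_{i-2}$, $h_{i+2}$ and $\delta$ increase by
$\gamma$, and $h_{i\pm1}$ do not change.
\end{lem}

\begin{proof}
The new $M_i(z)$ is the old $M_i(cz)$. This is the statement about row $i$. Writing
$M_{i\pm1}$ in terms of $X_{i\pm1}$ and $X_i$ shows that these stacks do not change.
By \eqref{action} and \eqref{M}, the new $M_{i+2}(z)$ is
\[
S\Big(X_{i+2}\,\frac{1+cX_{i+1}}{1+X_{i+1}},\ X_{i+1};\ -z/c\Big).
\]
We apply Lemma~\ref{stack}(b),(c). For $z\ne1,c$ this is the old $M_{i+2}(z/c)$. For
$z=c$ it is the old $M_{i+2}(1)$ without its top. For $z=1$, removing its top gives
the old $M_{i+2}(1/c)$. In all cases the new $N_{i+2}(z)$ is the old
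$N_{i+2}(z/c)$, so its position is unchanged. Row $i-2$ is treated in the same way,
using $X_{i-1}$. Finally, $h_i+h_{i\pm2}=\deg X_{i\pm1}$ does not change, by
\eqref{hh}.
\end{proof}

\subsection{The relations between Lyness maps}

A \emph{peak} of a path is an interior vertex that is at least as high as both of
its neighbors, and strictly higher than one of them.

\begin{lem}\label{peak}
Using only {\rm(R1)--(R3)}, any path can be changed into a path with the same ends
and no peaks.
\end{lem}

\begin{proof}
Let $X$ be a peak of height $\delta$. Let its neighbors $e_i^aX$ and $e_j^bX$ have
heights $\delta-\alpha$ and $\delta-\beta$, with $\alpha>0$ and $\beta\ge0$. Set the
markers equal to $1$ at $X$. By Lemma~\ref{rules}, the top at position $a$ of row
$i$ is $h_i+\alpha$, and the top at position $b$ of row $j$ is $h_j+\beta$.

\smallskip\noindent\textsl{Case $j=i$.} By (R1), the two steps can be merged or
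cancelled.

\smallskip\noindent\textsl{Case $j=i\pm1$.} By (R2), we can replace $X$ by
$e_j^be_i^aX$, which has height $\delta-\alpha-\beta$.

\smallskip\noindent\textsl{Case $j=i\pm2$.} After the step $e_i^a$, the marker $t_j$
equals $1/a$ and $h_j$ has become $h_j-\alpha$. If $ab=1$, then \eqref{mono} would
give $h_j-\alpha\ge h_j+\beta$, which is false. So $ab\ne1$.

Next apply $e_j^{ab}$. It pops $h_j+\beta$ from position $b$, so the height drops by
$\alpha+\beta$. At this point $t_i=1/b$, and $h_i$ has become $h_i-\beta$. Then
apply $e_i^b$. It pops, from position $1$, the number $h_i$ pushed in the first
step, so the height drops by $\beta$. Together with the symmetric computation, this
shows that the pentagons
\[
e_j^{ab}e_i^aX,\qquad e_i^be_j^{ab}e_i^aX=e_j^ae_i^{ab}e_j^bX,\qquad e_i^{ab}e_j^bX
\]
have heights $\delta-2\alpha-\beta$, $\delta-2\alpha-2\beta$ and
$\delta-\alpha-2\beta$. By (R3), we can replace $X$ by these three vertices.

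\smallskip
In each case a vertex is replaced by at most three lower ones. So the positive
integer $\sum4^{\delta}$, summed over the vertices of the path, decreases, and the
process ends.
\end{proof}

\begin{propo}\label{pres}
{\rm(R1)--(R3)} are defining relations for $\Gamma_0$. For $\V=\V_0$, the pentagon
$I$ has $h_i=3$ for all $i$, all its stacks $N_i(z)$ are empty, and it is the only
element of $\Gamma_0$ of height $15$.
\end{propo}

\begin{proof}
In the plane $(x,y)$, the zeros of $I_0,\ldots,I_4$ are simple. They are,
respectively, the lines
\[
x=0;\qquad y=0;\qquad 1+y=0;\qquad 1+x+y=0\mbox{ and infinity};\qquad 1+x=0.
\]
On a zero of $I_i$, the function $I_{i+1}$ is nonconstant if the line is $x=0$,
$y=0$ or infinity, and it equals $-1$ otherwise. So this plane contributes
$(0,0,1,1,1)$ to $(h_0,\ldots,h_4)$ and nothing to the $N_i(z)$. Summing over the
five planes gives $h_i=3$.

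By Lemma~\ref{rules}, every neighbor of $I$ has height $18$. Hence the height
increases strictly along any path without peaks that starts at $I$. By
Lemma~\ref{peak}, any path from $I$ to a pentagon of height $15$ can be reduced to
the trivial path by (R1)--(R3). This proves both remaining claims.
\end{proof}

\begin{propo}\label{conj}
If $5\nmid k$ and $L$ is periodic, then $XLX^{-1}=\sigma^k$ for some
$X\in\Gamma_0$.
\end{propo}

\begin{proof}
Let $L^p=\Id$. Take as $\V$ the family of the valuations
$f\mapsto\nu(f\circ L^j)$, with $\nu\in\V_0$ and $0\le j<p$. Then
$h_i(X\circ L)=h_i(X)$ for every pentagon $X$. By \eqref{word}, the map
$\Theta(X)=\sigma^{-k}\circ X\circ L$ sends $\Gamma_0$ to itself, and
$h_i(\Theta(X))=h_{i-k}(X)$.

Let $X\in\Gamma_0$ have minimal height. Then so does $\Theta(X)$. Join them by a
path without peaks. The height is constant along it, since otherwise the first
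vertex of maximal height would be a peak. By Lemma~\ref{rules}, a step that
preserves the height preserves every $h_i$. So $h_i(X)=h_{i-k}(X)$ for all $i$.
Since $5\nmid k$, all the $h_i(X)$ have a common value $h$.

Let $c\ne1$. The valuations contributing to $M_i(1)$, those contributing to
$M_i(c)$, and $\nu_i$, form three disjoint sets of zeros of $X_i$, by \eqref{nu}.
With \eqref{hh} this gives
\[
2h=\deg X_i\ \ge\ h+\big(\mbox{top of }M_i(c)\big)+1.
\]
Thus every step from $X$ pushes more than it pops, and so increases the height.
Therefore the path is trivial, and $\Theta(X)=X$.
\end{proof}

\subsection{End of the proof}

Let $\mathcal M$ be the monoid of words modulo (M1)--(M4), with products written
from right to left. Let $s$ be the class of the word $(1)$, so that $s^5=1$. Put
$\varepsilon_1^c=s^{-1}\cdot(c)$ and $\varepsilon_{i+1}^c=s^{-i}\varepsilon_1^cs^i$.
As in \eqref{word}, the class of $(c_1,\ldots,c_N)$ is
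$s^N\varepsilon_N^{c_N}\cdots\varepsilon_1^{c_1}$. In these terms (M2), (M3) and
(M4) read
\[
\varepsilon_1^b\varepsilon_1^a=\varepsilon_1^{ab},\qquad
\varepsilon_2^b\varepsilon_1^a=\varepsilon_1^a\varepsilon_2^b,\qquad
\varepsilon_1^b\varepsilon_3^{ab}\varepsilon_1^a=\varepsilon_3^a\varepsilon_1^{ab}\varepsilon_3^b.
\]
Their conjugates by powers of $s$ are (R1)--(R3). So $\mathcal M$ is a group, and
$(c_1,\ldots,c_N)\mapsto L_{c_N}\cdots L_{c_1}$ is a homomorphism from $\mathcal M$
onto $\langle\sigma,\Gamma_0\rangle$. If a word is in its kernel, then
$\sigma^N\in\Gamma_0$, so $5\mid N$, and the word is trivial in $\mathcal M$ by
Proposition~\ref{pres}. Thus \emph{two words define the same map if and only if they
are related by moves}.

(i) Moves preserve the length modulo $5$, and cyclic permutations conjugate the
map. So if $(c_1,\ldots,c_k)$ can be turned into a word of ones, $L$ is conjugate to
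$\sigma^k$ and has order $5$. Conversely, let $L$ be periodic. By
Proposition~\ref{conj}, $(c_1,\ldots,c_k)$ is related by moves to a concatenation
$A\,(1,\ldots,1)\,A'$, where the words $A$ and $A'$ define inverse maps. A cyclic
permutation brings $A'$ and $A$ together, and moves delete them.

(ii) Here $\tau=\Id$. For $w$ in the open positive quadrant, the leading terms of
$x_3,\ldots,x_7$ are
\[
a_1/x,\qquad a_1/(xy),\qquad 1/y,\qquad x/a_1,\qquad a_5y.
\]
Hence $(\lambda,\mu)=(1/\varphi_1,\varphi_5)$. Apply Proposition~\ref{period} to all
the cyclic shifts of the coefficients. If $F$ is periodic, then every $\varphi_i$ is
a root of unity and the period is $m$. Finally, $L^m=\Id$ if and only if
$(c_1,\ldots,c_{mk})$ is related by moves to the empty word. \qed

\section{On the recurrences with $k\le5$}\label{s5}

This section proves Theorem~\ref{t3}. The stated periods follow from
Theorem~\ref{t2}, except in the two cases with vanishing coefficients, where they
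are computed directly.

\subsection{Vanishing coefficients}

If all the coefficients vanish, then $F$ is a power of the $6$-periodic map $G_0$.
Assume that some, but not all, of them vanish.

Lift $T_0$ and $T_1$ from the circle of rays to increasing homeomorphisms
$\widetilde T_0,\widetilde T_1$ of $\R$. We measure angles clockwise, in turns, and
choose the displacements in $(0,1/2)$. The orbit of $(1,0)$ shows that the rotation
numbers are $1/6$ and $1/5$. The two maps agree for $v\le0$, and
$T_1(u,v)=T_0(u,v)-(0,v)$ for $v>0$. So $\widetilde T_1\ge\widetilde T_0$, with
strict inequality somewhere.

For $J=\{n\le k:a_n\ne0\}$, let $\tau_J$ be the tropical limit and $\rho(J)$ the
rotation number of its lift. \emph{If $J\subsetneq J'$ and $\tau_J,\tau_{J'}$ have
finite order, then $\rho(J)<\rho(J')$.} Indeed, if both orders divide $N$, the
$N$-th powers of the lifts are the translations by $N\rho(J)$ and $N\rho(J')$. The
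first is at most the second, and they differ at some point.

By Theorem~\ref{t1}, if $F$ is periodic then $\rho(J)$ is a fraction in $(k/6,k/5)$
with denominator $r\le6$. There is no such fraction for $k=1,2,3,5$. For $k=4$ the
only one is $3/4$, and then $r=p=4$.

For the coefficients $(a,0,0,b)$ with $ab\ne0$ we get
\[
F(x,y)=\big(1/y,\ x\,g(y)\big),\qquad g(y)=\frac{1+by}{a+y}.
\]
Its tropical limit $(u,v)\mapsto(-v,u)$ has order $4$, so here $\rho(J)=3/4$. Every
$J$ with one or three elements is comparable with a shift of this one, so it is
excluded by strict monotonicity. The first components of $F^2$ and $F^{-2}$ agree
only if $g(y)=g\big(g(1/x)/y\big)$. This is impossible when $g$ is injective. So $g$
is constant, that is, $ab=1$. Then $F=(1/y,x/a)$, which is $4$-periodic.

It remains to consider $(a,0,b,0)$ with $ab\ne0$. Extend the recurrence to $n\in\Z$
and put $z_j=x_{2j}$. Then $x_{2j+1}=z_jz_{j+1}$ and
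\[
z_{j+1}z_j^2z_{j-1}=a_{2j-1}+z_j.
\]
If $F^4=\Id$, then $z_5=z_{-3}$ as functions of $(z_0,z_1)$. Along the line
$z_1=-a$, the functions $z_2,z_3,z_4$ have orders $1,-2,1$, and $z_5$ restricts to
the constant $-b^2/a$. On the other hand, the restrictions of
$z_{-1},z_{-2},z_{-3}$ to this line have orders $1,-2,1$ at $z_0=-b$. So
$z_5\ne z_{-3}$, and $F$ is not periodic.

\subsection{Nonzero coefficients and $k\le4$}

\begin{lem}\label{nec}
Suppose that $e_N^{c_N}\cdots e_1^{c_1}=\Id$, and omit the trivial steps.
\begin{enumerate}[(a)]
\item For each $i$, the product of the $c_n$ with $n\equiv i\pmod 5$ is $1$.
\item Each position at which a step pushes is also a position at which some step of
the same row pops.
\item Let $W$ be the Coxeter group with generators $s_i$, $i\in\Z/5$, in which
$s_is_{i\pm1}$ has order $2$ and $s_is_{i\pm2}$ has order $3$. The word formed by the
$s_n$ with $c_n\ne1$ is either empty or not reduced.
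\end{enumerate}
\end{lem}

\begin{proof}
(a) Sending $e_i^c$ to $c$, and the generators of the other rows to $1$, respects
(R1)--(R3). Now use Proposition~\ref{pres}.

(b) By (a) the markers return to $1$. So a cyclic permutation of the product only
rescales the positions in each row, and we may assume that the given step is the
first one. Start at $I$, with $\V=\V_0$. This step pushes the number $3$, and all
the stacks are empty at the end.

(c) The $0$-Hecke algebra of $W$ has generators $\pi_i=\pi_i^2$ satisfying the braid
relations, and a basis $\{\pi_w\}_{w\in W}$. As in \cite{FK}, the elements
$1+(c-1)\pi_i$ satisfy (R1)--(R3). For instance, both sides of (R3) equal
\[
1+(ab-1)\big(\pi_i+\pi_j+(b-1)\pi_i\pi_j+(a-1)\pi_j\pi_i+(a-1)(b-1)\pi_i\pi_j\pi_i\big).
\]
So they define a representation of $\Gamma_0$. If the word is reduced and nonempty,
the image of the product has a term $\prod_{c_n\ne1}(c_n-1)\,\pi_w$ with $w\ne1$.
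This is a contradiction.
\end{proof}

The group $W$ is the affine Weyl group of type $\widetilde A_4$. We will use
Speyer's theorem \cite{S}: \emph{in an infinite irreducible Coxeter group, if a word
contains each generator exactly once, then all its powers are reduced.}

Let $k\le4$ and let $F$ be periodic. By Theorem~\ref{t2}, $L^5=\Id$, so
Lemma~\ref{nec} applies with $N=5k$. By (a), $c_1\cdots c_k=1$. Hence the set
$C=\{n\le k:c_n\ne1\}$ is empty or has at least two elements. Item (c) and Speyer's
theorem exclude the following cases and their shifts:
\begin{itemize}
\item $C=\{1,\ldots,k\}$, where the word of indices is $(12340)^k$;
\item $k=3$ and $C=\{1,2\}$, where the word $1240230134$ equals $(12403)^2$ up to
commutations;
\item $k=4$ and $C=\{1,3\}$, where the word is $(13024)^2$.
\end{itemize}

Suppose that $(c_1,\ldots,c_4)=(a,b,c,1)$, with $abc=1$ and $a,b,c\ne1$. The
nontrivial steps of row $0$ are $n=5,10,15$. They push at $a,\ a^2/c,\ ab/c$ and pop
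at $a^2,\ a^2b/c,\ ab$. By (b),
\[
\{1,\ a/c,\ b/c\}\subset\{a,\ ab/c,\ b\}.
\]
So $ab=c$, and hence $c=ab=-1$. Then $-a\in\{1,b\}$, which forces $a=-1$ and $b=1$.
This is a contradiction.

Thus either all the $c_n$ equal $1$, or $k=4$ and the word is a shift of
$(a,1/a,1,1)$. These cases are periodic by Theorem~\ref{t2}, because (M3), a cyclic
permutation and (M2) give
\[
(a,1/a,1,1)\to(1,1/a,1,1,1,a,1,1,1)\to(a,1,1,1,1,1/a,1,1,1)\to(1,1,1,1).
\]
For $k\le3$, the equations $a_n=a_{n-1}a_{n+1}$ give the nonzero cases in (i)--(iii)
of Theorem~\ref{t3}. For $k=4$, the equations $c_2=c_3=c_1c_4=1$ give
$(s^2,s,s^{-1},s^{-2})$, which has least period $4$ exactly when $s^3\ne1$.

\subsection{Nonzero coefficients and $k=5$}

Now $L=e_5^{c_5}\cdots e_1^{c_1}$, and indices are taken modulo $5$. Call one
application of $L$ a \emph{round}. Each round multiplies $t_i$ by
$c_i/(c_{i-2}c_{i+2})=a_i$. So in row $i$, the pop of round $n+\ell$ takes place at
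the position of the push of round $n$ if and only if $c_ia_i^\ell=1$, that is,
\begin{equation}\label{ell}
a_i^{\ell+1}=a_{i-1}a_{i+1}.
\end{equation}
Let $\ell_i$ be the least $\ell\ge0$ that satisfies \eqref{ell}, if there is one.
Then $\ell_i=0$ if and only if $c_i=1$, and by minimality
\begin{equation}\label{min}
a_i^j\ne1\quad\mbox{for } 1\le j\le\ell_i.
\end{equation}
Let $\Lambda$ be the graph with vertices $(i,j)$, $1\le j\le\ell_i$, in which
$(i,j)$ is joined to $(i,j+1)$ and $(i,1)$ is joined to $(i\pm2,1)$.

\begin{lem}\label{ade}
$L$ is periodic if and only if all the $\ell_i$ exist and every component of
$\Lambda$ is a Dynkin diagram of type $A$, $D$ or $E$.
\end{lem}

\begin{proof}
If $L$ is periodic, the $a_i=\varphi_i$ are roots of unity by Theorem~\ref{t2}, and
the $\ell_i$ exist by Lemma~\ref{nec}(b). So assume that they exist, and iterate $L$
from $I$ with $\V=\V_0$.

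Let $\ell=\ell_i\ge1$. By minimality and \eqref{min}, the position used by a push in
row $i$ is not visited again until $\ell$ rounds later, when there is a pop at it.
So each pop in row $i$ returns the number pushed $\ell$ rounds earlier, and it
returns $0$ in the first $\ell$ rounds. Put $q_{i,0}=h_i$, and let
$q_{i,1},\ldots,q_{i,\ell}$ be the numbers that the next $\ell$ pops of row $i$ will
return. By Lemma~\ref{rules}, the step $e_i^{c_i}$ acts by
\[
(q_{i,0},q_{i,1},\ldots,q_{i,\ell})\mapsto(q_{i,1},\ldots,q_{i,\ell},q_{i,0}),
\]
and it adds $q_{i,0}-q_{i,1}$ to $h_{i\pm2}$ and to $\delta$.

Place the number $q_{i,j-1}-q_{i,j}$ at the vertex $(i,j)$. To \emph{fire} a vertex
is to add its number to those of its neighbors and then change its sign. The step
$e_i^{c_i}$ amounts to firing $(i,1),\ldots,(i,\ell)$ in this order, and $\delta$
increases by the number fired at $(i,1)$.

Regard these numbers as the coordinates of a weight for the Coxeter group of
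$\Lambda$. Firing a vertex is then the corresponding simple reflection: it subtracts
the simple root multiplied by the number fired, see \cite[Ch.~4]{BB}. So a round
acts as a Coxeter element $w$. The initial weight $\varpi$ has coordinates $3$ at
the vertices $(i,1)$ and $0$ elsewhere, so it is dominant.

On a component of type $A$, $D$ or $E$, the element $w$ has finite order. After any
multiple of this order the weight returns to $\varpi$. The simple roots are
independent, so the numbers fired at each vertex add up to $0$. On any other
component the group is infinite, and the powers of $w$ are reduced by Speyer's
theorem. Since $\varpi$ is dominant, all the numbers fired there are nonnegative,
and the first one is $3$.

Let $n\ge1$ be any multiple of the orders of $w$ on the Dynkin components. We have
shown that $L^n$ has height $15$ if and only if there are no other components. The
lemma follows from Proposition~\ref{pres}.
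\end{proof}

Suppose that $L$ is periodic. Then the $a_i$ are roots of unity. Since $\Lambda$ has
no cycle, some $\ell_i$ is zero.

If two consecutive $\ell_i$ vanish, we may assume that $\ell_3=\ell_4=0$. Then
$a_3=a_2a_4$ and $a_4=a_3a_5$, so $a_2a_5=1$. Together with
$a_2^{\ell_2+1}=a_1a_3$, this gives family (a).

Otherwise we may assume that $\ell_2=0$ and $\ell_1,\ell_3,\ell_4\ge1$. If
$\ell_5\ge1$, then $\Lambda$ contains the path $(4,1),(1,1),(3,1),(5,1)$. It has at
most one branch vertex, so by the symmetry $i\mapsto4-i$ of \eqref{ell} we may
assume that $\ell_3=1$, which gives $a_3=a_1a_4$. Put $u=a_1$, $v=a_4$, $P=\ell_1$,
$Q=\ell_4+1$, and
\[
(w,R)=(a_3,\ \ell_3+1)\mbox{ if }\ell_5=0,\qquad
(w,R)=(a_5,\ \ell_5+2)\mbox{ if }\ell_5\ge1.
\]
Then $\Lambda$ is a tree with center $(1,1)$ and three arms, which have $P,Q,R$
vertices counting the center. In both cases equations \eqref{ell} reduce to
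\[
u^P=v^Q=w^R=uvw=:s.
\]

Suppose that $P\ge2$. By \eqref{min}, $s\ne1$ and none of $u,v,w$ equals $s$. (When
$\ell_5\ge1$, the equality $w=s$ would mean $a_3=1$.) Since $\Lambda$ is a Dynkin
diagram, after permuting the three pairs we have either $(P,Q,R)=(2,2,n)$, or
$(P,Q,R)=(2,3,n)$ with $n\in\{3,4,5\}$. In the first case $u=vw$ and $v=uw$, so
$w^2=1$. Then $w^n=s\ne1$ forces $w=s$. In the second case $u=vw$ and $v=w^2$, so
$s=w^6=w^n$. Since $6-n$ divides $6$, this forces $s=1$. Both conclusions are
contradictions.

Hence $P=1$, so that $vw=1$ and $u=v^Q=w^R$. This gives family (b) if $\ell_5=0$,
and family (c) if $\ell_5\ge1$.

Conversely, in each of the three families $a_{i-1}a_{i+1}$ is a power of the root of
unity $a_i$, so all the $\ell_i$ exist. In (a) we have $\ell_3=\ell_4=0$. In (b) we
have $\ell_2=\ell_5=0$ and $\ell_1\le1$. In (c) we have $\ell_2=0$ and
$\ell_1,\ell_3\le1$. So $\Lambda$ is a disjoint union of paths, and $L$ is periodic
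by Lemma~\ref{ade}. This completes the proof of Theorem~\ref{t3}. \qed

\end{document}
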